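\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A direct proof of stability for DP solitary waves]{A direct proof of the spectral stability of smooth Degasperis-Procesi solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Degasperis-Procesi equation is an integrable model for shallow water waves. Li, Liu and Wu proved that all its smooth solitary waves are spectrally stable in $L^2(\R)$. We give a short elementary proof of their theorem. Completing squares shows that two conserved quantities of the linearized flow control $\|L_cv\|_{L^2}$, where $L_c$ is the Hessian of the Lagrangian. It follows that every $L^2$ solution of the linearized equation grows at most linearly in time. The proof needs no eigenvalue count, no derivative with respect to the wave speed and no index theorem.
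\end{abstract}

\maketitle

\section{Introduction}

The Degasperis-Procesi (DP) equation
\begin{equation}\label{DP}
m_t+2ku_x+3mu_x+um_x=0,\qquad m=u-u_{xx},\quad x\in\R,
\end{equation}
with dispersion parameter $k>0$, was singled out in \cite{DP} by an integrability test, and its Lax pair was found in \cite{DHH}. Like the Camassa-Holm (CH) equation \cite{CH}, it describes shallow water waves of moderate amplitude \cite{CL}. For $k=0$ the solitons of both equations are peaked, and their stability was proved in \cite{CS1,LL}. For $k>0$ they are smooth. The smooth CH solitons were treated by Constantin and Strauss \cite{CS2}, and the smooth DP solitons by Li, Liu and Wu \cite{LLW}. Our purpose is to prove the results of \cite{LLW} more simply.

By a \textit{solitary wave} of speed $c$ we mean a classical solution $u=\phi(\xi)$, $\xi=x-ct$, of \eqref{DP} whose profile tends to $0$ at $\pm\infty$, increases strictly up to some point, and decreases strictly after it.

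\begin{theorem}[existence, \cite{LLW}]\label{profile}
Let $c>2k>0$. Then \eqref{DP} has exactly one solitary wave $\phi$ of speed $c$, modulo translation. It can be chosen even, and its height $\phi_{max}$ satisfies
\[
\frac{c-2k}{4}<\phi_{max}<c-2k.
\]
\end{theorem}

To discuss stability, write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R)$, and let $G\triangleq(4-\partial^2)^{-1}$. Equation \eqref{DP} has the Hamiltonian form $u_t=J\frac{\delta H}{\delta u}$, with
\[
J\triangleq\partial(4-\partial^2)(1-\partial^2)^{-1},\qquad H(u)\triangleq-\frac16\int_\R u^3\,dx-k(Gu,u).
\]
It also conserves $S(u)\triangleq\frac12((1-\partial^2)Gu,u)$. Its linearization at $\phi$ in the traveling frame is
\begin{equation}\label{lin}
v_t=JL_cv,\qquad L_c\triangleq c-\phi-(3c+2k)G.
\end{equation}
The bounded self-adjoint operator $L_c$ is the Hessian of the Lagrangian $H+cS$ at $\phi$. The wave is \textit{spectrally stable} in $L^2(\R)$ if no $L^2$ solution of \eqref{lin} grows exponentially.

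The proof of spectral stability in \cite{LLW} has three ingredients.
\begin{itemize}
\item \textit{An eigenvalue count.} Fredholm theory and a shooting argument show that $L_c$ has one negative eigenvalue, a one-dimensional kernel and positive essential spectrum.
\item \textit{A slope condition.} The inequality $\frac{d}{dc}S(\phi)>0$ is obtained by evaluating $S(\phi)$ in closed form and differentiating.
\item \textit{An index theorem.} The theory of Lin and Zeng \cite{LZ} turns these two facts into a statement about the flow.
\end{itemize}
Later work has kept the first two ingredients, which are those of the general method of \cite{GSS}. Orbital stability was proved on this basis in \cite{LLW2}. Lafortune and Pelinovsky \cite{LP} used another Hamiltonian structure, for which the count follows from Sturm's theorem, and obtained orbital stability under $H^3$ perturbations. They also need a slope condition, which they checked for the CH and DP equations and which Long and Liu \cite{LoL} established for the $b$-family with any $b>1$. Geyer and Pelinovsky \cite{GP} studied the count and the stability criterion for periodic DP waves. The recent proof of linear asymptotic stability by Deng, Johnson and Lafortune \cite{DJL} takes both spectral stability and the slope condition from \cite{LLW}.

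We use none of the three ingredients, and prove the theorem in the following quantitative form.

\begin{theorem}[stability]\label{stability}
Let $c>2k>0$. The operator $JL_c$, with domain $H^1(\R)$, generates a strongly continuous group on $L^2(\R)$, and there is a constant $C=C(c,k)$ such that
\begin{equation}\label{growth}
\|e^{tJL_c}v_0\|\le C(1+|t|)\|v_0\|\qquad\text{for all }v_0\in L^2(\R),\ t\in\R.
\end{equation}
In particular, $\phi$ is spectrally stable in $L^2(\R)$, and $\sigma(JL_c)\subset i\R$.
\end{theorem}

The proof rests on the inequality
\[
\|L_cv\|^2\le c\,(L_cv,v)+C\Big(\frac{\delta S}{\delta u}(\phi),v\Big)^2,
\]
whose right side is conserved by \eqref{lin}. We obtain it by completing squares. Since the quantity estimated is $L_cv$ and not $v$, there is no need to determine the kernel of $L_c$ or to find a spectral gap. Apart from calculus, we use only textbook facts on ordinary differential equations and on groups of operators.

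\begin{re}
Several devices below are borrowed. The substitution $p=Gv$, the potential $V$ and the formula for $G\phi$ appear in \cite{LLW}. The form \eqref{mu} of the profile equation is the one used in \cite{LP}. Identity \eqref{idB} is a variant of Jacobi's classical ground state substitution. The closest precedent that we know for Lemma \ref{local} is the mirror conjugate identity of Chang, Gustafson, Nakanishi and Tsai \cite[Section 3.4]{CGNT} for Schr\"odinger equations with a power nonlinearity. There too, a linearized operator is simplified by writing its argument as a first-order expression in a new unknown.
\end{re}

Section \ref{s:2} contains the proof of Theorem \ref{profile} and a few identities for the profile. The inequality above is proved in Section \ref{s:3}, and Theorem \ref{stability} in Section \ref{s:4}.

\section{The Smooth Solitons}\label{s:2}

Throughout, $c>2k>0$, a prime denotes $\partial_\xi$, and
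\[
a\triangleq3c+2k,\qquad \kappa\triangleq\tfrac23k,\qquad D\triangleq c-\phi,\qquad \mu\triangleq\phi-\phi''.
\]
The existence proof is the usual quadrature. We include it to keep the paper self-contained.

\begin{proof}[Proof of Theorem \ref{profile}]
For a traveling wave, \eqref{DP} reads $D\mu'=3(\mu+\kappa)\phi'$, so $D^3(\mu+\kappa)$ is constant. If $\phi$ is a solitary wave, then $\phi''$ therefore has a limit at infinity. Since $\phi\to0$, this limit is $0$, and $\phi'\to0$ as well. The constant is thus $\kappa c^3\ne0$. Hence $D>0$ everywhere, and
\begin{equation}\label{mu}
\mu=\phi-\phi''=\kappa\Big(\frac{c^3}{D^3}-1\Big).
\end{equation}
Conversely, every solution of \eqref{mu} with $\phi<c$ is a smooth traveling wave. Multiplying \eqref{mu} by $2\phi'$ and integrating from infinity gives
\begin{equation}\label{first}
D^2\phi'^2=\phi^2P(\phi),\qquad P(s)\triangleq s^2-2(c-\kappa)s+c(c-2k).
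\end{equation}
With $s_0=(c-2k)/4$ we have
\[
P(s_0)=s_0(s_0+2c+2\kappa)>0,\qquad P(4s_0)=-4\kappa s_0<0.
\]
So the smaller root $\phi_-$ of $P$ is simple and lies in $(s_0,4s_0)$. By \eqref{first}, $P\ge0$ on $(0,\phi_{max}]$ and $P(\phi_{max})=0$. This forces $\phi_{max}=\phi_-$, and uniqueness follows from uniqueness for the initial value problem for \eqref{mu}.

For existence, take the solution of \eqref{mu} with $\phi(0)=\phi_-$ and $\phi'(0)=0$. It satisfies \eqref{first}, and it is not constant because the root is simple. It is therefore given by
\[
|\xi|=\int_{\phi(\xi)}^{\phi_-}\frac{c-s}{s\sqrt{P(s)}}\,ds.
\]
The integral diverges logarithmically at $s=0$. Thus $\phi$ is even, decreases strictly for $\xi>0$, and decays exponentially.
\end{proof}

By \eqref{mu} and \eqref{first}, all derivatives of $\phi$ decay exponentially too. Note also that $2k<D<c$. We shall use three explicit functions of $\phi$:
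\[
w\triangleq c\phi-\frac{\phi^2}{2}>0,\qquad V\triangleq4-\frac aD,\qquad N\triangleq\frac{\kappa\phi^2(2c+D)}{2D}>0.
\]

\begin{lemma}\label{identities}
The following relations hold on $\R$:
\begin{align}
L_c\phi'&=0, & w'''&=Vw',\label{w1}\\
Vw-w''&=-\frac{a\phi^2}{2D}, & w'^2-ww''&=\frac{a\phi^3}{6},\label{w2}\\
N'&=\mu w', & \phi D\mu&\ge2N.\label{w3}
\end{align}
\end{lemma}

\begin{proof}
Write \eqref{DP} as $(1-\partial_x^2)u_t+\partial_x\big(2ku+\frac12(4-\partial_x^2)u^2\big)=0$. Inserting $u=\phi(x-ct)$ and integrating once, we get
\[
4w-w''=a\phi,\qquad\text{that is,}\qquad w=aG\phi.
\]
Since $w'=D\phi'$, differentiating these two equations gives \eqref{w1}. Next,
\[
Vw-w''=\frac aD(D\phi-w)=-\frac{a\phi^2}{2D},\qquad
(w'^2-ww'')'=w'(w''-Vw)=\frac a2\phi^2\phi',
\]
and integration from $-\infty$ completes \eqref{w2}. Finally, $N=\kappa\big(\frac{c^3}{D}+\frac{D^2}{2}-\frac{3c^2}{2}\big)$, so $N'=\kappa\big(\frac{c^3}{D^2}-D\big)\phi'=\mu w'$ by \eqref{mu}. Also by \eqref{mu},
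\[
\phi D\mu=\frac{\kappa\phi^2}{D^2}(c^2+cD+D^2)\ge\frac{\kappa\phi^2}{D^2}(2cD+D^2)=2N.\qedhere
\]
\end{proof}

\section{Analysis of the Hessian}\label{s:3}

In this section all functions are real. Set
\[
\ell(v)\triangleq(\mu,Gv)=\Big(\frac{\delta S}{\delta u}(\phi),v\Big).
\]

\begin{theorem}\label{energy}
There is a constant $C_1=C_1(c,k)$ such that
\begin{equation}\label{key}
\|L_cv\|^2\le c\,(L_cv,v)+C_1\,\ell(v)^2\qquad\text{for all }v\in L^2(\R).
\end{equation}
\end{theorem}

We deduce this from an inequality for a local quadratic form.

\begin{lemma}\label{local}
There is a constant $C_0=C_0(c,k)$ such that
\[
\int_\R(p'^2+Vp^2)\,d\xi\ge-C_0\,(\mu,p)^2\qquad\text{for all }p\in H^1(\R).
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $H^1(\R)$, so we may assume $p\in C_c^\infty(\R)$. The idea is to subtract from $p$ a variable multiple of the zero mode $w'$. For a function $z\in C_c^\infty(\R)$ to be chosen, put
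\[
r\triangleq p-zw',\qquad q\triangleq p'-zw''=r'+z'w',\qquad h\triangleq w'/w.
\]
Using $w'''=Vw'$ in the first line and $h'+h^2=w''/w$ in the second, one checks by expanding that
\begin{align}
p'^2+Vp^2&=q^2+Vr^2-2w''z'r+\big(2zpw''-z^2w'w''\big)',\label{idA}\\
q^2&=(q-hr)^2-\frac{w''}{w}r^2+2hw'z'r+(hr^2)'.\label{idB}
\end{align}
Insert \eqref{idB} into \eqref{idA}, integrate, and drop the square $(q-hr)^2$. All terms have compact support, so \eqref{w2} gives
\begin{equation}\label{lower}
\begin{aligned}
\int_\R(p'^2+Vp^2)\,d\xi&\ge\int_\R\frac{(Vw-w'')r^2+2(w'^2-ww'')z'r}{w}\,d\xi\\
&=\int_\R\frac{a\phi^2}{6wD}\,\big(2\phi Dz'r-3r^2\big)\,d\xi.
\end{aligned}
\end{equation}

We now choose $z$. Fix $\chi\in C_c^\infty(\R)$ with $\int\chi=1$, independent of $p$, and let
\[
\alpha\triangleq(\mu,p),\qquad z(\xi)\triangleq\frac1{N(\xi)}\int_{-\infty}^\xi(\mu p-\alpha\chi)\,ds.
\]
The integrand has compact support and integral zero, so $z\in C_c^\infty(\R)$. The identity in \eqref{w3} gives $Nz'=\mu r-\alpha\chi$. With $g\triangleq\phi D\chi/N\in C_c^\infty(\R)$, the inequality in \eqref{w3} then gives
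\[
2\phi Dz'r-3r^2=\Big(\frac{2\phi D\mu}{N}-3\Big)r^2-2\alpha gr\ \ge\ r^2-2\alpha gr\ \ge\ -\alpha^2g^2.
\]
By \eqref{lower}, the lemma holds with $C_0=\int_\R\frac{a\phi^2g^2}{6wD}\,d\xi<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Let $p=Gv\in H^2(\R)$. Then $v=4p-p''$ and $Dv=L_cv+ap$, so
\[
(L_cv,v)=\int_\R\Big(\frac{(L_cv)^2}{D}+ap\,\frac{L_cv}{D}\Big)d\xi,\qquad \frac{L_cv}{D}=v-\frac{ap}{D}=-p''+Vp.
\]
Since $0<D<c$, Lemma \ref{local} yields
\[
(L_cv,v)=\int_\R\frac{(L_cv)^2}{D}\,d\xi+a\int_\R(p'^2+Vp^2)\,d\xi\ \ge\ \frac1c\|L_cv\|^2-aC_0\,\ell(v)^2.
\]
This is \eqref{key} with $C_1=acC_0$.
\end{proof}

\section{Spectral Stability of the Solitons}\label{s:4}

We recall two standard facts \cite[Chapters 1, 3 and 4]{Pazy}. Suppose that $A$ generates a strongly continuous group on a Banach space $X$.
\begin{itemize}
\item If $K$ is bounded on $X$, then $A+K$, with the domain of $A$, also generates such a group.
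\item For $v_0$ in the domain of $A$, the function $e^{tA}v_0$ is the unique solution of $v_t=Av$, $v(0)=v_0$, that is $C^1$ in $X$ and takes values in that domain.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{stability}]
\textbf{The group.} Since $J=\partial_\xi+3\partial_\xi(1-\partial_\xi^2)^{-1}$, we have
\[
JL_c=D\partial_\xi+K,\qquad K\triangleq-\phi'-a\partial_\xi G+3\partial_\xi(1-\partial_\xi^2)^{-1}L_c,
\]
and $K$ is bounded on $L^2$. In particular, $H^1$ is exactly the set of $v\in L^2$ with $JL_cv\in L^2$. The change of variable $dy=d\xi/D$ is an isomorphism of both $L^2$ and $H^1$, and it turns $D\partial_\xi$ into $\partial_y$, the generator of translations. Hence $JL_c$ generates a strongly continuous group.

Every distributional solution of \eqref{lin} that is continuous in $t$ with values in $L^2$ is an orbit of this group. Indeed, its mollifications in $t$ are $C^1$ solutions with values in $H^1$, hence orbits, and one passes to the limit.

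\smallskip
\textbf{The estimate.} The equation has real coefficients and $H^1$ is dense in $L^2$, so it suffices to prove \eqref{growth} for real $v_0\in H^1$. Let $v(t)=e^{tJL_c}v_0$. Then $L_cv(t)\in H^1$, and
\begin{equation}\label{pt}
(Gv)_t=\partial_\xi(1-\partial_\xi^2)^{-1}L_cv.
\end{equation}
The skew-symmetry of $J$, together with $\mu=(1-\partial_\xi^2)\phi$ and $L_c\phi'=0$, gives
\[
\frac d{dt}(L_cv,v)=2(L_cv,JL_cv)=0,\qquad \frac d{dt}\ell(v)=-(\phi',L_cv)=0.
\]
By Theorem \ref{energy}, there is therefore a constant $C_2=C_2(c,k)$ with
\[
\|L_cv(t)\|\le C_2\|v_0\|\qquad\text{for all }t\in\R.
\]
The operators $G$ and $\partial_\xi(1-\partial_\xi^2)^{-1}$ have norm at most $1$ on $L^2$. Integrating \eqref{pt}, we get $\|Gv(t)\|\le(1+C_2|t|)\|v_0\|$. Finally $D>2k$ and $Dv=L_cv+aGv$, so
\[
2k\|v(t)\|\le\|L_cv(t)\|+a\|Gv(t)\|\le\big(C_2+a+aC_2|t|\big)\|v_0\|.
\]
This proves \eqref{growth}, which excludes exponential growth.

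After complexification, \eqref{growth} also shows that for $\pm\operatorname{Re}\lambda>0$ the Laplace integral $\pm\int_0^\infty e^{\mp\lambda t}e^{\pm tJL_c}\,dt$ converges strongly to a bounded inverse of $\lambda-JL_c$. Hence $\sigma(JL_c)\subset i\R$.
\end{proof}

\begin{re}
The rate in \eqref{growth} is optimal. As observed in \cite{LLW}, differentiating the profile equation in $c$ gives $L_c\partial_c\phi=-G\mu$ and $JL_c\partial_c\phi=-\phi'$. Thus $\partial_c\phi-t\phi'$ solves \eqref{lin}.
\end{re}

\begin{re}
The Morse index and the sign of the slope found in \cite{LLW} were not used above, but both follow from \eqref{key}. The form $(L_c\cdot,\cdot)$ is nonnegative on the hyperplane $\ell=0$, and it is negative at $\phi$ because $L_c\phi=-\phi^2/2$. So its Morse index is $1$. Next let
\[
\gamma=\frac{d}{dc}S(\phi)=\ell(\partial_c\phi),\qquad \theta=\frac{\gamma}{\ell(\phi)},\qquad v=\partial_c\phi-\theta\phi,
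\]
where $\ell(\phi)=2S(\phi)>0$. Then $\ell(v)=0$ and $(L_cv,v)=\gamma+\theta^2(L_c\phi,\phi)\le\gamma$. If $\gamma\le0$, then \eqref{key} forces $L_cv=0$, whereas $L_cv=-G\mu+\theta\phi^2/2<0$ because $\mu>0$. Hence $\gamma>0$.
\end{re}

\end{document}
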